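# The optimal conditioning of coded matrix multiplication

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fahim and Cadambe showed that coded matrix multiplication with $n$ workers and $s$ stragglers can be decoded with condition number $O(n^{2s})$. Later work lowered this to $n^{s+O(1)}$, but the known bounds remain exponential when a constant fraction of the workers straggle. We construct real codes that wait for $t$ workers beyond the optimal recovery threshold and have condition number $(t+2)^{O(n/(t+1))}$ for every $s$. This is polynomial in $n$ when $t=\varepsilon n$. At constant rates, we prove that the exponent is optimal up to a constant factor among all scalar linear schemes. For $t=0$ and fixed $s\ge2$, we show that the optimum is $\Theta(n^{s-1/2})$ over $\mathbb R$ and $\Theta(n^{s/2})$ over $\mathbb C$.

## 1. Problem and results

Let $\mathbb F$ be $\mathbb R$ or $\mathbb C$, and put $\beta=\dim_{\mathbb R}\mathbb F$. Vectors are multiplied coordinatewise. The product of two subspaces is the span of the products of their elements. The letters $C,c$ denote positive absolute constants that may change between occurrences.

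We want to compute $AB=\sum_{j=1}^m A_jB_j$ with $n$ workers. A **scheme** consists of vectors $a_i,b_i\in\mathbb F^m$, $1\le i\le n$, with $I_m\in\operatorname{span}\{a_ib_i^T\}$. Worker $i$ returns
$$\Big(\sum_j a_{ij}A_j\Big)\Big(\sum_j b_{ij}B_j\Big).$$
The encoding spaces
$$\mathcal A=\{(a_i^Tx)_i:x\in\mathbb F^m\},\qquad \mathcal B=\{(b_i^Tx)_i:x\in\mathbb F^m\}$$
have dimension $m$. For each matrix entry, the $n$ answers form a vector in $\mathcal{AB}$.

A **decoding matrix** is a matrix $G$ with $n$ rows and independent columns whose column space contains $\mathcal{AB}$. In [1], $G$ is the transposed Chebyshev–Vandermonde matrix. Write $G_S$ for the rows indexed by $S$, and set
$$\kappa_s(G)=\max_{|S|=n-s}\frac{\sigma_{\max}(G_S)}{\sigma_{\min}(G_S)}.$$
This is infinite if some $G_S$ has dependent columns. Let $K_{\mathbb F}(n,m,s)$ be the infimum of $\kappa_s(G)$ over all schemes and decoding matrices. Clearly $K_{\mathbb C}\le K_{\mathbb R}$.

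The optimal recovery threshold is $2m-1$, attained by MatDot codes [2]. Define the **slack**
$$t=n-s-(2m-1)\ge0.$$

### Previous results

- Fahim and Cadambe [1] proved $K_{\mathbb R}=O(n^{2s})$ for $t=0$ and fixed $s$.
- Ramamoorthy and Tang [3] obtained $O(n^{s+5.5})$ using roots of unity, implemented over $\mathbb R$ by $2\times2$ rotation blocks.
- Shah and Urschel [4] found the exact exponential rate for root-of-unity Vandermonde matrices. At $s=n/2$, the worst square submatrix has condition number $(1.791\ldots)^{n+o(n)}$.
- Shmalo [5] found the exponential rate for the worst square submatrix of a Gaussian matrix. Such matrices lack the product structure required here.

Algebraic-geometry codes have been used for this problem over finite fields to reduce the field size [6]. I know of no earlier subexponential bound on $K_{\mathbb F}$ when $m$ and $s$ are proportional to $n$, and no earlier lower bound covering all schemes.

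### New results

**Theorem 1 (slack versus conditioning).**

(a) For all $m,s\ge1$ and $t\ge0$,
$$K_{\mathbb R}(n,m,s)\le (t+2)^{Cn/(t+1)}.$$

(b) For every $\delta>0$ there is $c_\delta>0$ such that, if $m,s\ge\delta n$ and $t+1\le c_\delta n$, then
$$K_{\mathbb C}(n,m,s)\ge (t+2)^{c_\delta n/(t+1)}.$$

Thus, when $m,s=\Theta(n)$, polynomial conditioning is possible **if and only if** $t=\Omega(n)$. Univariate polynomial codes cannot achieve it: they remain exponentially ill-conditioned whatever the slack (Corollary 9). Part (a) also extends to Lagrange coded computing [7] of any degree (Proposition 7).

**Theorem 2 (no slack).** For $m,s\ge2$ and $n=2m-1+s$,
$$c\sqrt n\,(cn/s)^{(s-1)/\beta}\le K_{\mathbb F}(n,m,s)\le C\sqrt n\,(Cn/s)^{(s-1)/\beta}.$$
More explicitly,
$$K_{\mathbb R}\le\frac{\sqrt s\;n^{s-1/2}}{(s-1)!},\qquad K_{\mathbb C}\le\frac{3^{s-1}n^{s/2}}{\sqrt{(s-1)!}}.$$

The real construction is the root-of-unity code in trigonometric form, and the new point is its optimality. The complex construction halves the best previous exponent.

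Section 7 also treats the outer-product partition. There we improve $O(n^{s+5.5})$ to $O(n^{s/2+3})$ in the real-arithmetic model of [3].

**Scope.** The lower bounds concern the schemes and condition number defined above, which is the measure used in [1]. They do not cover finer block encodings, quantized encodings, or other measures of decoding error. The constant in Theorem 1(a) is not optimized, and I make no claim about small $n$.

## 2. Stable spaces give stable schemes

The *weight* of a vector is its number of nonzero coordinates. A $k$-dimensional subspace contains a vector of weight at least $k$. It also contains a nonzero vector with at least $k-1$ zeros (the Singleton bound). The symbol $\perp$ refers to the bilinear form $\sum x_iy_i$.

We use the classical maximum-volume basis.

**Lemma 3.** Let $W\subseteq\mathbb F^n$ have dimension $k$, and suppose restriction to $S$ is injective on $W$. There are a $k$-set $I\subseteq S$ and a basis $(y^{(i)})_{i\in I}$ of $W$ such that $y^{(i)}_j=\delta_{ij}$ for $j\in I$ and $|y^{(i)}_j|\le1$ for $j\in S$.

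*Proof.* In a basis matrix of $W$, choose the $k$ rows in $S$ with the largest absolute determinant. Apply Cramer's rule. ∎

Call $W$ **$(s,\Lambda)$-stable** if $\|y\|_2\le\Lambda\|y_S\|_2$ for all $y\in W$ and all $S$ with $|S|\ge n-s$.

**Lemma 4.** If $\dim\mathcal C=m$ and $\mathcal C^2$ lies in an $(s,\Lambda)$-stable space $W$, then $K_{\mathbb F}(n,m,s)\le\Lambda$.

*Proof.* Encode both inputs with the basis of $\mathcal C$ given by Lemma 3 for $S=[n]$. The $m$ workers in $I$ compute the products $A_jB_j$, so this is a scheme. Let the columns of $G$ be an orthonormal basis of $W$. All singular values of every $G_S$ then lie in $[1/\Lambda,1]$. ∎

The encoding hides no instability: all its coefficients have modulus at most one. An error vector $\xi$ in the received answers changes the least-squares estimate of the corresponding entry of $AB$ by at most $\sqrt m\,\Lambda\|\xi\|_2$.

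If instead $\mathcal C^r\subseteq W$, the same encoding stably computes $f(X_1),\dots,f(X_m)$ for any homogeneous polynomial map $f$ of degree $r$. Each worker applies $f$ to its encoded input. To handle a nonhomogeneous $f$, append a coordinate $1$ to each input and homogenize.

## 3. The upper bounds in Theorem 2

For $x,y\in\mathbb F^2$, write $[x,y]=\det(x,y)$. On unit vectors, $|[x,y]|$ is the chordal metric of $\mathbb P^1(\mathbb F)$.

A **polynomial code** of dimension $k$ is a space
$$W=\{(v_if(x_i))_{i=1}^n: f\text{ a binary form of degree }k-1\},$$
where the $x_i$ are pairwise independent unit vectors and $v_i\ne0$. This covers all choices of evaluation points, polynomial basis and row scaling. Put
$$\rho_{ij}=|[x_i,x_j]|,\qquad w_i=|v_i|\prod_{l\ne i}\rho_{il}.$$

Suppose $k=n-s$, $|T|=s$ and $S=T^c$. Lagrange interpolation gives $y_j=\sum_{i\in S}L_{ji}y_i$ for $y\in W$ and $j\in T$, where
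$$|L_{ji}|=\frac{|v_j|}{|v_i|}\prod_{l\in S\setminus\{i\}}\frac{\rho_{jl}}{\rho_{il}}
=\frac{w_j}{w_i}\prod_{l\in T\setminus\{j\}}\frac{\rho_{il}}{\rho_{jl}}.\tag{1}$$

Choose $v_i>0$ so that every $w_i=1$. If $r_l$ is the distance from $x_j$ to its $l$-th nearest neighbour, then
$$|L_{ji}|\le(r_1\cdots r_{s-1})^{-1}.$$

**Real points.** Take $x_i=(\cos(\pi i/n),\sin(\pi i/n))$. Then $r_l=\sin(\pi\lceil l/2\rceil/n)\ge l/n$. Hence
$$|L_{ji}|\le H:=n^{s-1}/(s-1)!.$$

**Complex points.** A chordal ball of radius $r\le1$ in $\mathbb P^1(\mathbb C)$ has normalized area $r^2$. We can therefore choose $n$ points greedily with mutual distances at least $\eta=n^{-1/2}$. The open balls of radius $\eta/2$ about them are disjoint, so
$$(l+1)\eta^2/4\le(r_l+\eta/2)^2\le 9r_l^2/4.$$
Hence
$$|L_{ji}|\le H:=\sqrt{(9n)^{s-1}/s!}.$$

In both cases $H\ge1$, and
$$\|y\|_2^2\le(1+s(n-s)H^2)\|y_S\|_2^2\le snH^2\|y_S\|_2^2.\tag{2}$$

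If $k=r(m-1)+1$, then $W$ contains $\mathcal C^r$, where $\mathcal C$ is the $m$-dimensional polynomial code with the same points and weights $v_i^{1/r}$. Taking $r=2$ and applying Lemma 4 proves the explicit upper bounds. Stirling's formula gives the other form. ∎

## 4. Codes on expanding surfaces: Theorem 1(a)

We replace the projective line by a real algebraic curve on which a random walk mixes in logarithmic time. Fast mixing limits how large a function can be relative to its typical values. The transfer of expansion from graphs to surfaces goes back to Buser and Brooks; see [8].

### The surfaces

We use the following consequence of Selberg's theorem [8, §4.4]. As $\ell$ ranges over the primes, the graphs on $\mathbb P^1(\mathbb F_\ell)$ with edges $x\sim x\pm1$ and $x\sim-1/x$ are connected and have spectral gap bounded below.

Fix a hyperbolic pair of pants $\Sigma$ with geodesic boundary. Its double $Y$ is a closed hyperbolic surface of genus two and area $4\pi$. The group $\pi_1(\Sigma)$ is free on two generators $\gamma_1,\gamma_2$. Let them act on $\mathbb P^1(\mathbb F_\ell)$ by $x\mapsto x+1$ and $x\mapsto-1/x$.

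This defines a connected cover of $\Sigma$ of degree $d=\ell+1$. Doubling gives an unramified cover $\varpi:X\to Y$. The surface $X$ has area $4\pi d$ and genus $g=d+1$. Its reflection $\iota$ is antiholomorphic and fixes $\varpi^{-1}(\partial\Sigma)$ pointwise.

Assume $d\le n$, and let $N=\lceil n/d\rceil$. Choose equally spaced points $\xi_1,\dots,\xi_N$ on a fixed short arc of $\partial\Sigma$, so that
$$\operatorname{dist}(\xi_i,\xi_j)\ge c|i-j|/N.$$
Let $P=\varpi^{-1}\{\xi_1,\dots,\xi_N\}$. Identify the workers with any $n$ of the $dN$ points of $P$.

### The Green function

Let $\Phi(x,y)$ be the symmetric Green function of $X$, normalized by
$$\Delta_x\Phi(x,y)=2\pi\delta_y-\frac1{2d},\qquad \int_X\Phi(x,y)\,dx=0.$$
Its singularity on the diagonal is $\log\operatorname{dist}(x,y)$.

**Lemma 5.**

(i) For all $x,y\in X$, we have $\Phi(x,y)\le C(\log d)/d$.

(ii) Each $y\in X$ has an associated point $p(y)\in P$, equal to $y$ when $y\in P$, such that
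$$\sum_{p\in U}\Phi(p,y)\ge-CN\log d\qquad\text{for every }U\subseteq P\setminus\{p(y)\}.$$

*Proof of (i).* Write $Y=\Gamma\backslash\mathbb H$ and fix a bounded fundamental domain $F$. Its translates tile $X$ with $d$ tiles. Fix $R$ larger than the diameter of the union of $F$, $\gamma_1^{\pm1}F$ and $\gamma_2^{\pm1}F$.

Let $M$ be the operator that lifts a function on $X$ to $\mathbb H$ and averages it over balls of radius $R$. It is a symmetric Markov operator. Its kernel is bounded by $C$, because the injectivity radius of $X$ is at least that of $Y$.

Define a second symmetric Markov operator $Q$. From the tile represented by $\gamma F$, choose $\eta$ uniformly from $\{1,\gamma_1^{\pm1},\gamma_2^{\pm1}\}$ and move to a uniform point of the tile $\gamma\eta F$. This operator annihilates functions with mean zero on every tile. On functions constant on tiles, it is a lazy expander walk. Its norm on mean-zero functions is therefore at most $1-c$.

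By the choice of $R$, the kernels satisfy $M\ge\alpha Q$ for an absolute $\alpha\in(0,1)$. The operator $(M-\alpha Q)/(1-\alpha)$ is symmetric and Markov, so it is an $L^2$ contraction. Thus $M$ has norm at most $\theta=1-\alpha c$ on mean-zero functions. Since $\|M(x,\cdot)\|_2\le C$,
$$\Big|M^{j+2}(x,x')-\frac1{4\pi d}\Big|\le C\theta^j.$$
Consequently, for some $J\le C\log d$, the kernel of $M^J$ is everywhere at least $1/(8\pi d)$.

Put $u=\Phi(\cdot,y)$. On $\mathbb H$, the function
$$\psi_x(z)=2\log\cosh(\operatorname{dist}(x,z)/2)$$
has Laplacian $1$. Hence the lift of $u$ plus $\psi_x/(2d)$ is subharmonic. The sub-mean inequality gives $u\le Mu+C/d$.

Let $u$ attain its maximum $u_*$ at $x_0$. Iterating this inequality, and using $u_*-u\ge0$ and $\int u=0$, gives
$$\frac{CJ}{d}\ge M^J(u_*-u)(x_0)\ge\frac1{8\pi d}\int_X(u_*-u)=\frac{u_*}{2}.$$

*Proof of (ii).* First we show that
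$$\Phi(x,y)\le\log\operatorname{dist}(x,y)+C.\tag{3}$$
On a ball about $y$ of fixed small radius, the function
$$\Phi(\cdot,y)-\log\tanh(\operatorname{dist}(\cdot,y)/2)+\psi_y/(2d)$$
is harmonic. By (i), it is at most $C$ on the boundary. The maximum principle proves (3) inside the ball, and (i) proves it outside.

Let $\Phi_Y$ be the Green function of $Y$. Comparing Laplacians and means gives
$$\sum_{p\in\varpi^{-1}(\xi)}\Phi(p,y)=\Phi_Y(\xi,\varpi y)\ge\log\operatorname{dist}(\xi,\varpi y)-C,\tag{4}$$
where the inequality holds because $Y$ is fixed.

Choose $\xi_i$ nearest to $\varpi y$, and let $p(y)$ be a lift of $\xi_i$ nearest to $y$. Then $\operatorname{dist}(p(y),y)=\operatorname{dist}(\xi_i,\varpi y)$. For $j\ne i$,
$$\operatorname{dist}(\xi_j,\varpi y)\ge\tfrac12\operatorname{dist}(\xi_j,\xi_i).$$
Sum (4) over all $\xi_j$, and remove the term $p(y)$ using (3). For $y\notin P$, this yields
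$$\sum_{p\in P\setminus\{p(y)\}}\Phi(p,y)\ge\sum_{j\ne i}\log\frac{c|i-j|}{N}-CN\ge-CN.$$
The last step uses $(i-1)!(N-i)!\ge(N-1)!/2^{N-1}$. The bound extends to $y\in P$ by continuity.

By (i), deleting any of the at most $dN$ terms lowers the sum by at most $CN\log d$ in total. ∎

### The codes

Fix a point $o\notin P$ with $\iota(o)=o$. Let $\mathcal L_j$ be the real vector space of meromorphic functions on $X$ that satisfy $f\circ\iota=\bar f$ and have no pole except one of order at most $j$ at $o$.

The map $f\mapsto\overline{f\circ\iota}$ is an antilinear involution of the complex Riemann–Roch space. Riemann's inequality therefore gives $\dim_{\mathbb R}\mathcal L_j\ge j+1-g$. Define
$$W_j=\big\{\big(f(p)e^{j\Phi(p,o)}\big)_{p\text{ a worker}}:f\in\mathcal L_j\big\}\subseteq\mathbb R^n.$$
Then $W_jW_{j'}\subseteq W_{j+j'}$. Evaluation at more than $j$ workers is injective on $\mathcal L_j$.

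**Lemma 6.** If $j+g\le n-s$, then $W_j$ is $(s,nd^{CN})$-stable.

*Proof.* Fix $S$ with $|S|\ge n-s$, and put $k=\dim W_j$. Take $I$ and the basis $y^{(i)}$ from Lemma 3. Consider one basis vector $y=y^{(i)}$, coming from $f\in\mathcal L_j$.

The effective divisor $\operatorname{div}(f)+j\,o$ has degree $j$. It consists of $Z=I\setminus\{i\}$ and further points $z_1,\dots,z_h$, where $h=j-k+1\le g$. Comparing Laplacians shows that, for some constant $c_f$,
$$\log|y_p|=c_f+\sum_{z\in Z}\Phi(p,z)+\sum_{l=1}^h\Phi(p,z_l).\tag{5}$$

Let
$$U=S\setminus\big(Z\cup\{p(z_1),\dots,p(z_h)\}\big).$$
Then $|U|\ge|S|-j\ge g$. Average (5) over $p\in U$ and bound each part:

- The left side is at most zero, by Lemma 3.
- For each $p\in U$, the sum over $Z$ is at least $-CN\log d$, by Lemma 5(ii) applied at $p$.
- For each $l$, Lemma 5(ii) applied at $z_l$ gives $\sum_{p\in U}\Phi(p,z_l)\ge-CN\log d$.

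Since $h\le|U|$, we obtain $c_f\le CN\log d$. Now (5) and Lemma 5(i) give, at every worker $p$,
$$\log|y_p|\le CN\log d+Cj(\log d)/d\le CN\log d.$$
Every $w\in W_j$ equals $\sum_{i\in I}w_iy^{(i)}$. Hence $\|w\|_2\le\sqrt{nk}\,d^{CN}\|w_S\|_2$. ∎

**Proposition 7.** Let $r,m,s\ge1$, $t\ge0$ and $n-s=r(m-1)+1+t$. There is an $m$-dimensional space $\mathcal C\subseteq\mathbb R^n$ such that $\mathcal C^r$ is $\big(s,(t+2)^{Crn/(t+1)}\big)$-stable.

*Proof.* If $t<8(r+1)$, use the real code of Section 3 with $s+t$ erasures. By (2), its stability constant is at most $ne^n$, which suffices.

Otherwise, Bertrand's postulate gives a prime $\ell$ with
$$\frac{t}{4(r+1)}\le\ell\le\frac{t}{2(r+1)}.$$
Then $g=\ell+2$ satisfies $(r+1)g\le t$. Put $\nu=m+g-1$, so that
$$r\nu+g=r(m-1)+(r+1)g\le n-s.$$
Let $\mathcal C$ be an $m$-dimensional subspace of $W_\nu$. Lemma 6 applies to $W_{r\nu}\supseteq\mathcal C^r$. Finally, $d\le t$, $N\le Crn/t$, and $n\le(t+2)^{n/(t+1)}$ by Bernoulli's inequality. ∎

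The case $r=2$, together with Lemma 4, proves Theorem 1(a).

## 5. The lower bound: Theorem 1(b)

We first show that a code containing high powers of a subspace is ill-conditioned. We then show that every scheme with small slack contains such powers.

### Powers force ill-conditioning

**Lemma 8.** Let $G$ have nonzero rows $G_i$ and column space $W$. Suppose $hV^J\subseteq W$ for a vector $h$, a subspace $V$ and an integer $J\ge1$. If the restriction of $V$ to the support of $h$ has dimension $q\ge1$, then
$$\kappa_s(G)\ge s^{-1/2}(qs/n)^{J/2}.$$

*Proof.* Put $\omega_i=(|h_i|/\|G_i\|)^{1/J}$. The orthogonal projection onto $\omega V$ has trace $q$, so some diagonal entry is at least $q/n$. Hence there is $u=\omega v$, with $v\in V$, such that $\|u\|_2=1$ and $\|u\|_\infty^2\ge q/n$.

Let $S$ omit the $s$ coordinates where $|u_i|$ is largest. Then $|u_i|^2\le1/s$ on $S$. Write $hv^J=Gx$. Since $|G_ix|=\|G_i\||u_i|^J$,
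$$\|x\|_2\ge(q/n)^{J/2},\qquad \|G_Sx\|_2^2\le\|G_S\|^2s^{-(J-1)}.$$
These two inequalities give the claim. ∎

**Corollary 9.** Every basis matrix $G$ of a polynomial code of dimension $k$ satisfies
$$\kappa_s(G)\ge s^{-1/2}\,2^{\lfloor(k-1)s/(4n)\rfloor}.$$

*Proof.* Put $q=\lceil4n/s\rceil$ and $J=\lfloor(k-1)s/(4n)\rfloor$. We may assume $J\ge1$. Let $V$ consist of the evaluations of forms of degree $q-1$. Let $h_i=v_if(x_i)$, where $f$ has degree $k-1-J(q-1)$ and vanishes at no $x_i$. Apply Lemma 8. ∎

### The structure of an arbitrary scheme

Suppose $\kappa_s(G)<\infty$. Restricting $G$ to a subspace of its domain, with an orthonormal basis, cannot increase $\kappa_s$. We may therefore assume its column space is exactly $\mathcal{AB}$. Workers with $a_i=0$ or $b_i=0$ now have zero rows, and deleting them does not increase $\kappa_s$. We arrive at the following situation.

> **(H)** The spaces $\mathcal A,\mathcal B$ have dimension $m$ and full support. Every nonzero vector of $\mathcal{AB}$ has weight greater than $s$. Moreover, $n\le2m-1+s+t$.

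**Lemma 10.** Assume (H) and $0\le t\le s-2$. Then:

(i) $n\ge2m-1+s$.

(ii) Every nonzero vector of $\mathcal A$ or $\mathcal B$ has weight at least $m+s$, and hence at most $m-1+t$ zeros.

(iii) Every vector of $D=(\mathcal{AB})^\perp$ has weight at most $2t$ or at least $2m$.

*Proof.* We first reprove Randriambololona's product Singleton bound [9], because we need a by-product of the argument. For any subspaces $\mathcal A,\mathcal B\subseteq\mathbb F^n$ whose product is nonzero and has minimum weight greater than $s\ge1$, it states that
$$n\ge\dim\mathcal A+\dim\mathcal B-1+s.\tag{6}$$

Induct on $n$. If one space vanishes identically at a coordinate, delete that coordinate. This lowers the sum of the dimensions by at most one. So assume both spaces have full support.

*Case 1: $ab=0$ for some nonzero $a\in\mathcal A$ and $b\in\mathcal B$.* Let $U$ be the support of $a$. Write $\mathcal A_U$ for the vectors of $\mathcal A$ supported in $U$, and similarly for $\mathcal B$. Consider the pair $(\mathcal A_U,\mathcal B|_U)$ on $U$ and the pair $(\mathcal A|_{U^c},\mathcal B_{U^c})$ on $U^c$. Both products are nonzero and, extended by zero, lie in $\mathcal{AB}$. Adding the two inductive bounds gives
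$$n\ge\dim\mathcal A+\dim\mathcal B-2+2s.\tag{7}$$

*Case 2: there is no such pair.* For every nonzero $a\in\mathcal A$, the space $a\mathcal B$ has dimension $\dim\mathcal B$. The Singleton bound shows that $a$ has weight at least $\dim\mathcal B+s$. Choosing $a$ with at least $\dim\mathcal A-1$ zeros proves (6).

This gives (i). Under our hypotheses (7) is impossible, so Case 2 holds. Together with its symmetric version, it gives (ii).

For (iii), suppose $\dim\mathcal A|_U=r<m$ for some set $U$. The vectors of $\mathcal A$ vanishing on $U$ form a space of dimension $m-r$. One of them is nonzero and has at least $|U|+m-r-1$ zeros. By (ii), $r\ge|U|-t$. Thus
$$\dim\mathcal A|_U\ge\min(m,|U|-t),$$
and likewise for $\mathcal B$.

If $U$ is the support of $z\in D$, then $(z\mathcal A)|_U\perp\mathcal B|_U$. Hence $2\min(m,|U|-t)\le|U|$, which proves (iii). ∎

The next lemma is a linear form of Petridis's proof of Plünnecke's inequality [10]. Linear analogues of that argument were also developed by Lecouvey.

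**Lemma 11.** Let $V,X_0\subseteq\mathbb F^\Omega$ be subspaces and let $\lambda>0$. Choose a subspace $X\subseteq X_0$ minimizing $\dim(VX)-\lambda\dim X$. Then, for every subspace $E$ and every $J\ge1$,
$$\dim(V^JEX)\le\lambda^J\dim(EX).$$

*Proof.* By iteration, it suffices to treat $J=1$. Take a basis $e_1,e_2,\dots$ of $E$, and let $E_i$ be the span of its first $i$ elements. Put
$$X^{(i)}=\{x\in X:e_ix\in E_{i-1}X\}.$$
Then
$$\dim(E_iX)-\dim(E_{i-1}X)=\dim X-\dim X^{(i)}.$$
Since $e_iVX^{(i)}\subseteq E_{i-1}VX$, minimality gives
$$\dim(E_iVX)-\dim(E_{i-1}VX)\le\dim(VX)-\dim(VX^{(i)})\le\lambda(\dim X-\dim X^{(i)}).$$
Sum over $i$. ∎

**Lemma 12.** Assume (H) and $s\le m/40$. Let $q$ be an integer with $t+2\le q\le s/4$, and put $J=\lfloor s/(4q)\rfloor$. There are a $q$-dimensional space $V$ and a vector $h$ such that $hV^J\subseteq\mathcal{AB}$ and restriction to the support of $h$ is injective on $V$.

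*Proof.* Choose $m$ coordinates on which restriction of $\mathcal A$ is bijective. Among them, choose sets $Z'\subset Z$ of sizes $m-s$ and $m-q$. Let $V'$ and $V$ be the subspaces of $\mathcal A$ vanishing on $Z'$ and $Z$, respectively. Then $V\subseteq V'$, $\dim V=q$ and $\dim V'=s$.

Put $D=(\mathcal{AB})^\perp$. The space $VD$ vanishes on $Z$ and is orthogonal to $\mathcal B$. By Lemma 10(ii), $\dim\mathcal B|_{Z^c}=m$. The same reasoning applies to $V'$, so
$$\dim(VD)\le n-2m+q\le s+2q,\qquad \dim(V'D)\le n-2m+s<3s.\tag{8}$$

Let $\Omega$ be the support of $V$, and denote restriction to $\Omega$ by a bar. Then $\Omega\cap Z=\varnothing$ and $|\Omega|\ge m+s\ge41s$. We use three facts.

1. A nonzero vector of $V'$ has at most $s+t-1<2s$ zeros in $\Omega$, by Lemma 10(ii). In particular, $\dim\bar V'=s$.
2. A vector of $\bar D$ of weight greater than $2t$ has at most $n-2m<2s$ zeros, by Lemma 10(iii).
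3. We have $\dim\bar D\ge s$. Indeed, $D$ projects onto any $s$ coordinates, since $\mathcal{AB}$ has no nonzero vector supported on them.

Apply Lemma 11 with multiplier $\bar D$, starting space $\bar V'$ and $\lambda=3$. By (8), the minimum is negative, so the minimizer $X'$ is nonzero. Taking $E$ to be the constant vectors gives $\dim(\bar D^2X')\le9s$. By fact 1, multiplication by a nonzero element of $X'$ has kernel of dimension less than $2s$. Therefore
$$\dim\bar D^2\le11s.$$

Apply Lemma 11 again, with multiplier $\bar V$, starting space $\bar D$ and $\lambda=1+4q/s$. By (8) and fact 3, the minimum is at most $-2q$. The space $\bar V$ contains a vector with no zeros, so the minimizer $X$ satisfies $\dim(\bar VX)\ge\dim X$. It follows that $\dim X\ge s/2>2t$.

By fact 2, $X$ contains a vector with fewer than $2s$ zeros. Since $\lambda^J<3$ and $X\subseteq\bar D$,
$$\dim(\bar V^J\bar D)\le\dim(\bar V^J\bar DX)+2s\le3\dim\bar D^2+2s\le35s.$$

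The orthogonal complement of $\bar V^J\bar D$ in $\mathbb F^\Omega$ thus has dimension at least $6s$. Choose a vector $h$ in it of weight at least $6s$, and extend it by zero. Then $hV^J\subseteq D^\perp=\mathcal{AB}$. Injectivity follows from fact 1. ∎

**Proof of Theorem 1(b).** Denote the original parameters by $n_0,m,s_0,t$. Put $u=n_0/(t+1)$, which we may assume is large in terms of $\delta$. Take any scheme with $\kappa_{s_0}(G)<\infty$.

Let $s=\lfloor\delta n_0/40\rfloor$, and permanently erase $s_0-s$ workers. Restriction to the remaining workers is injective on $\mathcal{AB}$, so their matrices $a_ib_i^T$ still span $I_m$. The resulting scheme has the same slack, and its $\kappa_s$ is at most the original $\kappa_{s_0}$. Reduce to (H) as above.

Set $q=\lceil(t+2)n_0/s\rceil\le C(t+1)/\delta$. For large $u$, Lemma 12 applies with $J\ge c\delta^2u$. Lemma 8 gives
$$\kappa_{s_0}(G)\ge n_0^{-1/2}(t+2)^{J/2}.$$
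For large $u$ we also have
$$n_0=(t+1)u\le(t+2)^{1+\log_2u}\le(t+2)^{J/2}.$$
Thus $\kappa_{s_0}(G)\ge(t+2)^{J/4}$, as required. ∎

## 6. The lower bound in Theorem 2

Let $t=0$ and $m,s\ge2$, and suppose $\kappa_s(G)<\infty$. Reduce to (H). By Lemma 10(i), no workers are deleted.

The following rigidity statement is due to Mirandola and Zémor [11] over finite fields. We include a proof valid over $\mathbb F$.

**Lemma 13.** The space $\mathcal{AB}$ is a polynomial code of dimension $2m-1$.

*Proof.* By Lemma 10(ii), any $m-1$ coordinates are the exact zero set of some vector of $\mathcal A$, and of some vector of $\mathcal B$.

Fix $S$ of size $2m-1$ and put $T=S^c$. For each $i\in S$, multiplying two such vectors gives $y^{(i)}\in\mathcal{AB}$ that equals the $i$-th unit vector on $S$ and has no zeros on $T$. Restriction to $S$ is injective, so these vectors are unique and form a basis.

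Take distinct $i,j,l\in S$. Split the rest of $S$ into sets $Z,Z'$ of size $m-2$. For $p\in\{i,j,l\}$, choose $\alpha_p\in\mathcal A$ with zero set $Z\cup\{p\}$. Choose $b\in\mathcal B$ with zero set $Z'\cup\{l\}$.

By uniqueness, $y^{(i)}$ is proportional to $\alpha_jb$, and $y^{(j)}$ is proportional to $\alpha_ib$. Hence $\alpha_iy^{(i)}$ and $\alpha_jy^{(j)}$ are proportional. By symmetry, so is $\alpha_ly^{(l)}$. The three vectors $\alpha_p$ lie in a two-dimensional space. Therefore the coordinatewise reciprocals of $y^{(i)},y^{(j)},y^{(l)}$ are dependent on $T$.

The matrix $(1/y^{(i)}_p)_{p\in T,i\in S}$ thus has rank at most two. Write
$$y^{(i)}_p=1/[x_p,x_i]\qquad(p\in T,\ i\in S)$$
with $x_1,\dots,x_n\in\mathbb F^2$. A vanishing $2\times2$ minor of $(y^{(i)}_p)$ would give a nonzero vector of $\mathcal{AB}$ of weight at most $s$. So the $x_i$ are pairwise independent.

Finally, put
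$$f_i(x)=\prod_{l\in S\setminus\{i\}}[x,x_l],\qquad v_i=\frac1{f_i(x_i)}\ \ (i\in S),\qquad v_p=\prod_{l\in S}\frac1{[x_p,x_l]}\ \ (p\in T).$$
Then $y^{(i)}_p=v_pf_i(x_p)$ for every coordinate $p$. Normalizing the $x_p$ only changes the weights. ∎

If $s>n/200$, the claimed lower bound is at most one for small enough $c$. So assume $s\le n/200$.

A projective change of coordinates only changes the weights in the description of a polynomial code. Move all evaluation points into the affine line $\mathbb F$. Take a smallest closed disc, or interval if $\mathbb F=\mathbb R$, that contains at least $n/100$ points. Normalize it to $\{|z|\le1\}$.

The set $\{|z|\le2\}$ is covered by 16 discs of radius less than one, so it contains at most $16n/100$ points. Consequently,
$$E=\{i:|z_i|\le1\},\qquad E'=\{i:|z_i|>2\}$$
each have at least $n/100$ elements. The chordal distance between these two sets of points is at least $1/\sqrt{10}$.

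The space $\mathbb P^1(\mathbb F)$ is a circle or a two-sphere. Partition it into at most $n/(200s)$ cells of diameter at most $C(s/n)^{1/\beta}$. Call a point of $E$ *good* if its cell contains at least $s$ points of $E$, and define good points of $E'$ in the same way. Each set has at least $n/200$ good points.

Choose a good point $j$ maximizing $w_j/\|G_j\|$. The rest of the argument is symmetric, so assume $j\in E$. Let $T$ consist of $j$ and $s-1$ other points of $E$ in its cell, and put $S=T^c$. For every good $i\in E'$, formula (1) gives
$$|L_{ji}|\frac{\|G_i\|}{\|G_j\|}\ge(cn/s)^{(s-1)/\beta}.$$
The $j$-th row of $L$ is $G_jG_S^{-1}$, and $\|G_i\|\le\|G_S\|$ for $i\in S$. Hence
$$\|G_S\|^2\|G_S^{-1}\|^2\ge\sum_{i\in S}|L_{ji}|^2\frac{\|G_i\|^2}{\|G_j\|^2}\ge\frac n{200}(cn/s)^{2(s-1)/\beta}.$$
This completes the proof of Theorem 2. ∎

## 7. The outer-product partition

In the other basic setting of [1, 3], one wants all $k=m_1m_2$ products $A_jB_l$. The decoding matrix has rows $G_i=a_i\otimes b_i$, with $a_i\in\mathbb F^{m_1}$ and $b_i\in\mathbb F^{m_2}$. Random choices of these vectors were proposed in [12], and [3] lists an analytical bound for them as unknown. A union bound supplies one, which I do not claim is optimal.

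**Proposition 14.** Let $n-s=k+t$ with $t\ge0$, and let all $a_i,b_i$ be independent standard Gaussian vectors over $\mathbb F$. With probability at least $3/4$,
$$\|G\|\le Cn,\qquad \max_{|S|=n-s}\sigma_{\min}(G_S)^{-1}\le Cn^{1/2+3/\beta}\binom ns^{1/(\beta(t+1))}.$$

*Proof.* Put $p=\beta-1/(2n)$. A standard Gaussian scalar $\zeta$ satisfies $\mathbb E|\zeta|^{-p}\le Cn$. View a unit vector $x\in\mathbb F^k$ as an $m_1\times m_2$ matrix. By the singular value decomposition, $\|xb_i\|^2$ is a convex combination of copies of $|\zeta|^2$. Jensen's inequality gives
$$\mathbb E|G_ix|^{-p}=\mathbb E|\zeta|^{-p}\;\mathbb E\|xb_i\|^{-p}\le C_0n^2.$$

Almost surely any $k$ rows are independent, because rank-one tensors span $\mathbb F^k$. For each $(k-1)$-set $Z$, choose a unit vector $x_Z\in\ker G_Z$ depending only on $G_Z$. Define $\varepsilon$ by
$$\varepsilon^{-p}=8C_0n^3\binom ns^{1/(t+1)}.$$

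There are at most $\binom ns n^{t+1}$ pairs $Z\subset S$. For each pair, independence of the rows in $S\setminus Z$ and Markov's inequality give
$$\Pr\big(\|G_Sx_Z\|_\infty\le\varepsilon\big)\le(C_0n^2\varepsilon^p)^{t+1}.$$
With probability at least $7/8$, none of these events occurs.

In that case, fix $S$ and write the basis from Lemma 3 as $y^{(i)}=Gx^{(i)}$. Each $x^{(i)}$ is a multiple of $x_{I\setminus\{i\}}$, so $\|x^{(i)}\|_2\le1/\varepsilon$. Thus $\sigma_{\min}(G_S)\ge\varepsilon/\sqrt k$.

Since $\varepsilon^{-p}\le C^n$, replacing the exponent $1/p$ by $1/\beta$ costs only a constant factor. Finally, $\|G\|_F^2\le8nk$ with probability at least $7/8$. ∎

This gives a direct comparison with [3], where each worker receives two real half-blocks of each input and computes their four products.

Regard each pair of half-blocks as one complex block, and encode with complex Gaussian $a_i,b_i$. Up to a fixed multiple of an isometry, the four real products are the two complex products $\tilde A_i\tilde B_i$ and $\overline{\tilde A_i}\tilde B_i$. The same transformation applies to the unknown products. The real decoding system is therefore orthogonally equivalent to the direct sum of two complex systems, with rows $a_i\otimes b_i$ and $\bar a_i\otimes b_i$.

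Both systems satisfy Proposition 14 simultaneously with probability at least $1/2$. At the optimal threshold $n-s=m_1m_2$, the worst condition number is then
$$O\Big(n^3\binom ns^{1/2}\Big)=O(n^{s/2+3}).$$
The storage, worker computation and communication are the same as in [3], where the bound is $O(n^{s+5.5})$.
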